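\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\numberwithin{equation}{subsection}
\newcommand{\bC}{\mathbf C}\newcommand{\bR}{\mathbf R}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}\newcommand{\gp}{\mathrm{gp}}
\newcommand{\coh}{\mathrm H}\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\tr}{tr}

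\begin{document}
\title{Geometric polarized log Hodge structures for log toroidal families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct polarized log Hodge structures on the cohomology of families which are not log smooth. We treat all proper, vertical, K\"ahler, log toroidal families whose local models have orbifolds as general fibers. The base is any fs log analytic space, and no smoothing is assumed to exist.
\end{abstract}

{\bf Contents}

\medskip

\S\ref{s:mt}. Main theorems

\S\ref{s:red}. Reduction to a log point

\S\ref{s:res}. Resolution of the log singularities

\S\ref{s:app}. Approximate smoothings

\S\ref{s:pf}. Proof of Theorem \ref{t:main}

\S\ref{s:ex}. Remarks on the assumptions

\section*{Introduction}

A projective, vertical, log smooth morphism $X\to S$ gives polarized log Hodge structures (PLH) on $S$ when $S$ is log smooth over $\bC$, by Kato, Matsubara and Nakayama \cite{KMN}. Over other bases there may be no smooth fiber to start from. Fujisawa and Nakayama treated exact morphisms over bases of log rank at most one in \cite{FN2,FN3}. In \cite{FN4}, using \cite{F}, they treated semistable morphisms over bases of any log rank. There they state the problem for all saturated morphisms, and suggest that a K\"ahler condition should suffice.

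These statements all assume log smoothness, which often fails in practice. A general pencil of quartics $x_0x_1x_2x_3=tg$ has 24 points of the form $xy=tu$, where the log structure has no chart. Such singularities are basic in the work of Gross and Siebert \cite{GS}, and led to the log toroidal families of Felten, Filip and Ruddat \cite{FFR}. Their topology was studied by Nakayama and Ogus \cite{NO}. The degeneration of their Hodge to de Rham spectral sequences, in the algebraic case, is treated in \cite{GS,FFR}; see \cite{FZ} for recent work. We know of no earlier Hodge decomposition or polarization for general log toroidal families without a smoothing.

Here we extend the main theorem of \cite{FN4} to vertical log toroidal families whose local models have general fibers with at most quotient singularities. Without this condition the statement is false. The base is arbitrary, and the family need only be K\"ahler. Vertical, saturated, log smooth morphisms are a special case, and the proof does not use the results on them quoted above.

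Section \ref{s:mt} contains the statements, and Section \ref{s:red} reduces them to a log point. The first difficulty is that two local models with the same special fiber need not be isomorphic compatibly with that fiber. In Section \ref{s:res} we show that they become so after a canonical small modification, and we then resolve them by log smooth orbifolds. The small modification is the one used by Koll\'ar and Shepherd-Barron \cite{KSB}. Uniqueness results for special classes of local models are in \cite{GS,FFR}.

The second difficulty is that the local smoothings do not glue. In Section \ref{s:app} we glue their fibers into closed orbifolds which are K\"ahler up to exponentially small errors, while their geometry degenerates only polynomially. Section \ref{s:pf} carries their Hodge theory back to $X$ by the duality argument which Deligne \cite{D} used for manifolds dominated by K\"ahler manifolds. Our forms are modeled on the log $C^\infty$-functions of \cite{KMN} and on Colombeau's quotient of moderate by negligible functions \cite{Co}. An analytic approach to the log smooth case was proposed in \cite[Section 5]{KNU}, and a formal way of gluing incompatible local smoothings appears in \cite{CLM}. Section \ref{s:ex} gives counterexamples.

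\bigskip

\noindent{\sc Notation and Terminology.}
We follow \cite{KU} for $S^{\log}$ and $\cO_S^{\log}$. The same definitions apply to the noncoherent log structures below (cf.\ \cite{NO}). PLH is meant in the nonk\'et sense of \cite[1.2]{FN3}, and an $\bR$-PLH is the variant with a real local system and a real pairing. Proper morphisms are separated. For an fs monoid $Q$ with $Q^{\gp}$ torsion-free, we put $V_Q=(\Spec\bC[Q])_{\rm an}$ and $\sigma_Q=\Hom(Q,\bR_{\ge0})$. The monomial of $m\in Q^{\gp}$ is $z^m$. We put $d^c=i(\bar\partial-\partial)$.

\section{Main theorems}\label{s:mt}

\begin{para}
Let $P\to Q$ be an injective, local, saturated homomorphism of fs monoids, with $P$ sharp and $Q^{\gp}$ torsion-free. Put $B=V_P$ and $V=V_Q$. The elements of $\sigma_Q$ which vanish on $P$ form a face $C$. The rays of $C$ and their toric divisors are called {\it horizontal}, and the other rays and toric prime divisors {\it vertical}. We call $V\to B$ a {\it model} if $C$ is simplicial, that is, if the general fiber has at most quotient singularities.

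We give $B$ its toric log structure. On $V$, and on any toric variety over $B$, we use the log structure of functions invertible outside the vertical divisors. It need not be coherent.

Let $S$ be an fs log analytic space. A morphism $f\colon X\to S$ of log analytic spaces is {\it simplicial log toroidal} if, locally on $X$ and $S$, it is the projection from an open subspace of $S\times_BV$, for a model $V\to B$ and a strict morphism $S\to B$. Verticality is thus part of the definition.
\end{para}

\begin{para}\label{examples}
Here are some examples.

(1) Vertical, saturated, log smooth morphisms of fs log analytic spaces.

(2) Families locally of the form $x_1\cdots x_k=t^lu$ or $x_1\cdots x_k=t^l$, and their products.

(3) Vertical log toroidal families over an fs log point in the sense of \cite{FFR}, if the cones $C$ are simplicial. Their log structure is given only outside codimension two, but it extends canonically; see the comment after Lemma \ref{l:compare}. They include the positive and simple toric log Calabi--Yau spaces (\cite[Section 2]{GS}).
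\end{para}

\begin{para}\label{kahler}
Let $j\colon U\to X$ be the open set where $f$ is a log smooth morphism of fs log analytic spaces. As in \cite{FFR}, put $W^p_{X/S}=j_*\omega^p_{U/S}$.

On a reduced analytic space we have an exact sequence
\begin{equation}\label{eq:K}
0\to\bR\to\cO\xrightarrow{-\mathrm{Im}}C^\infty_{\bR}\to\mathcal K\to0,
\end{equation}
which defines $\mathcal K$. A K\"ahler metric is a section of $\mathcal K$ given locally by strictly plurisubharmonic functions $\phi$. It has a class in $\coh^2(\bR)$, which on a manifold is that of $dd^c\phi$.

A {\it K\"ahler class for $f$} is a section $\kappa$ of $R^2f_*\bR$ which maps to zero in $R^2f_*\cO_X$ and which is the class of a K\"ahler metric on each fiber. The first Chern class of a relatively ample line bundle is an example. Write $\cH^q_{\bQ}=R^qf_*^{\log}\bQ$, and similarly for $\bR$.
\end{para}

\begin{thm}\label{t:main}
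Let $S$ be an fs log analytic space. Let $f\colon X\to S$ be proper and simplicial log toroidal of relative dimension $n$, with a K\"ahler class $\kappa$.

$(1)$ The spectral sequence $R^qf_*W^p_{X/S}\Rightarrow R^{p+q}f_*W^{\cdot}_{X/S}$ degenerates at $E_1$. Its terms are locally free and commute with base change.

$(2)$ The sheaf $\cH^q_{\bQ}$ is locally constant with unipotent local monodromy, and there is a natural isomorphism
$$\cO_S^{\log}\otimes_{\bQ}\cH^q_{\bQ}\cong\cO_S^{\log}\otimes_{\cO_S}R^qf_*W^{\cdot}_{X/S}.$$
The filtration $F^p=R^qf_*W_{X/S}^{\cdot\ge p}$ satisfies $\nabla F^p\subset\omega^1_S\otimes F^{p-1}$.

$(3)$ There is a unique map $\tr\colon\cH_{\bQ}^{2n}\to\bQ$ which is the integration on classes with compact support in the strict smooth locus of a fiber. For $q\le n$, the map $\kappa^{n-q}\colon\cH^q_{\bR}\to\cH_{\bR}^{2n-q}$ is bijective.

$(4)$ The triple $\bigl(\cH^q_{\bR},(F^p)_p,(\cdot,\cdot)\bigr)$ is an $\bR$-PLH of weight $q$ on $S$.
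\end{thm}

The pairing is the usual one. Distinct Lefschetz summands are orthogonal, and $(\kappa^ia,\kappa^ib)=(-1)^{k(k-1)/2}\tr(ab\kappa^{n-k})$ for primitive $a,b$ of degree $k$.

\begin{cor}
Assume further that $\kappa$ is rational and that the models have smooth general fibers. Then $R^qf_*^{\log}\bZ$ modulo torsion, with $F$ and $(\cdot,\cdot)$, is a PLH on $S$.
\end{cor}

Indeed, $f$ is then relatively smooth in the sense of \cite{NO}, so $f^{\log}$ is a fiber bundle by \cite[Theorem 5.1]{NO}. For projective semistable $f$ this is \cite[Theorem 1.4 (2)]{FN4}. The k\'et statement there follows by pullback, by \cite[Theorem 2.5 (3)]{FN3}.

\section{Reduction to a log point}\label{s:red}

\begin{para}\label{toric}
We first describe a model $V\to B$. Saturatedness means that each face of $\sigma_Q$ maps onto a face of $\sigma_P$, surjectively on lattice points (\cite[I.4.8.14]{O}, \cite{Mo}). The map $V\to B$ is flat with reduced fibers, and $Q^{\gp}/P^{\gp}$ is free of rank $n$.

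The fiber of $\sigma_Q$ over an interior point of $\sigma_P$ is a polyhedron with recession cone $C$. Its faces correspond to the faces of $\sigma_Q$ mapping onto $\sigma_P$, and to the torus orbits in the special fiber $V_0$. We therefore speak of {\it vertices} and {\it edges}.

A vertex $v$ gives a component $X_v$ of $V_0$. This is the affine toric variety of the tangent cone $C_v\supset C$ of the polyhedron at $v$, which does not depend on the point of $\sigma_P$. Along the orbit of a bounded edge, $V$ is the product of a torus and $\{xy=z^m\}$, with $m\in P$. An unbounded edge is the sum of a vertex and a horizontal ray, and along its orbit $V\to B$ is strict and smooth.

Let $V^\flat$ be the union of the affine open sets of all vertices and edges. It is log smooth over $B$, and the horizontal divisors are Cartier on it. Its complement has codimension at least two in $V_0$, hence in every fiber.

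A model of $X$ is {\it centered at $x$} if $Q$ is sharp and $x$ maps to the origin. To center a model, localize $P$ and $Q$ at $x$, split off their units, and replace the remaining factors $(\bC^\times,1)$ by $(\bC,0)$. This last step only adds horizontal rays.

Let $h_1,\dots,h_n$ be the primitive generators of the horizontal rays, padded with zeros. Let $H_i$ be the corresponding divisors, with $H_i=0$ if $h_i=0$. Put $H_J=\sum_{i\in J}H_i$ and $H=\sum_iH_i$. Choose a basis $(e_j)$ of $\bQ\otimes Q^{\gp}/P^{\gp}$ such that $h_i(e_j)=\delta_{ij}$ whenever $h_i\ne0$. The reflexive sheaf of relative $p$-forms with log poles along the vertical divisors is
\begin{equation}\label{eq:W}
W^p_{V/B}=\bigoplus_{|J|=p}\cO(-H_J)\bigwedge_{j\in J}\dlog z^{e_j}.
\end{equation}
\end{para}

\begin{lem}\label{l:CM}
The sheaf $\cO(-H_J)$ is flat over $B$ with maximal Cohen--Macaulay fibers. If $H$ is $\bQ$-Cartier, the same holds for $\cO(H_i)$.
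\end{lem}

\begin{proof}
Discard the indices with $h_j=0$. In the first case put $u=0$. In the second, take $u\in\bQ\otimes Q^{\gp}$ with $\dv z^u=H$, and let $J$ be the complement of $i$. In both cases, the exponents of the monomials of the sheaf, translated by $u$, form the set
$$\Lambda=\{\mu\in u+Q^{\gp}\mid\mu\ge0\text{ on }\sigma_Q,\ h_j(\mu)>0\text{ for }j\in J\}.$$
As $C$ is simplicial, there is a rational $\gamma$ which is $1$ on the $h_j$ with $j\in J$, zero on the other $h_j$, and negative on the vertical rays. For small rational $\varepsilon>0$, the conditions defining $\Lambda$ say that $\mu-\varepsilon\gamma\ge0$ on $\sigma_Q$. So $\bC[\Lambda]$ is isomorphic to a direct summand of $\bC[\frac1eQ]$ for some $e$. It is Cohen--Macaulay by Hochster's theorem (cf.\ \cite{BG}).

Each $\mu\in\Lambda$ is nonnegative on some $C_v$. Its restriction to $v\cong\sigma_P$ is an element $m\in P$, which is the fiberwise minimum of $\mu$, and $\mu-m\in\Lambda$. Hence $\Lambda$ is a free $P$-set, with basis the elements of minimum zero. This gives flatness, and the assertion on the fibers follows.
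\end{proof}

\begin{para}\label{hartogs}
We shall often use that sections of a coherent sheaf extend uniquely across an analytic subset along which the sheaf has depth at least two (\cite[Theorem 1.14]{ST}).

By Lemma \ref{l:CM}, this applies along the complement of $V^\flat$ to the pullback of \eqref{eq:W} to $X$, and to its tensor product with any coherent $\cO_S$-module. Thus $W^p_{X/S}$ is this pullback. It is coherent, flat over $S$, and compatible with base change. Put $W^{\cdot,\log}=\cO_X^{\log}\otimes W^{\cdot}_{X/S}$.
\end{para}

\begin{prop}\label{p:comp}
For any proper simplicial log toroidal $f$, the first sentence of Theorem $\ref{t:main}\ (2)$ holds.
\end{prop}

\begin{proof}
Take a model centered at $x$, and let $s=f(x)$. Put $L=\overline M{}^{\gp}_{X,x}/P^{\gp}$. This is the sublattice of $Q^{\gp}/P^{\gp}$ killed by all $h_i$.

The compact torus $\Hom(Q^{\gp}/P^{\gp},S^1)$ acts on $W^{\cdot}_{X/S,x}$, and contraction with its vector fields preserves this complex. By Cartan's formula, averaging is $\cO_{S,s}$-linearly homotopic to the identity. Since $Q\cap P^{\gp}=P$, the invariant subcomplex is $\cO_{S,s}\otimes\bigwedge^{\cdot}L$ with zero differential.

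A stalk of $W^{\cdot,\log}$ over $x$ and $t\in S^{\log}$ is $\cO^{\log}_{S,t}\otimes W^{\cdot}_{X/S,x}[\ell_1,\dots,\ell_r]$, where the $\ell_i$ are logarithms of a basis of $L$. Filter by the degree in the $\ell_i$. We see that the stalk is quasi-isomorphic to the polynomial de Rham complex over $\cO_{S,t}^{\log}$. Thus $W^{\cdot,\log}$ resolves the inverse image of $\cO_S^{\log}$.

The proper map $X^{\log}\to X\times_SS^{\log}$ has fibers $(S^1)^r$. The cohomology of $(S^1)^r$ with coefficients in the local system $\bC[\ell_1,\dots,\ell_r]$ is $\bC$, in degree zero. By proper base change, both sides of the required isomorphism are therefore equal to $R^qf_*^{\log}W^{\cdot,\log}$.

We turn to local constancy. Enlarge $Q^{\gp}$ by lifts of the $e_j$. This presents $V^{\log}$ as a finite group quotient of $(V^+)^{\log}$, where $V^+\to B$ is exact and has smooth general fiber. By \cite[Theorem 3.7]{NO}, the map $(V^+)^{\log}\to B^{\log}$ is locally the projection from a product with a manifold.

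Pull back $f^{\log}$ along a path $\bR\to S^{\log}$, obtaining a proper map $g$. Locally, $\bQ$ is a direct summand of the direct image of the constant sheaf from such a product. Hence $R\Gamma_{\{g\ge c\}}\bQ$ and $R\Gamma_{\{g\le c\}}\bQ$ vanish on $g^{-1}(c)$ for all $c$. It follows that $\cH^q_{\bQ}$ is constant along every path (\cite[2.7.2]{KS}). Its pullbacks by homotopic maps are then isomorphic (\cite[2.7.8]{KS}). Since $S^{\log}$ is locally contractible, $\cH^q_{\bQ}$ is locally constant. The comparison isomorphism gives finite rank and unipotence (\cite[2.3.3]{KU}).
\end{proof}

\begin{prop}\label{p:red}
If the spectral sequence degenerates for every fiber of $f$, then $(1)$ and $(2)$ of Theorem $\ref{t:main}$ hold. If moreover $(3)$ and $(4)$ hold for every fiber, they hold for $f$.
\end{prop}

\begin{proof}
Let $s\in S$. By flatness, $(Rf_*W^p_{X/S})_s$ is a perfect complex and commutes with derived base change. Represent it by a minimal complex of free modules. Taking successive cones, we represent $(Rf_*W^{\cdot}_{X/S})_s$ by a filtered complex $K$ with these graded pieces.

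Degeneration on the fiber says that the differential of $K$ vanishes modulo the maximal ideal. The cohomology of $K$ is free by Proposition \ref{p:comp}, since $\cO_{S,t}^{\log}$ is faithfully flat over $\cO_{S,s}$. So $K$ splits, and its differential is zero. This proves (1).

Apply $j_*$ to the sequence
$$0\to\omega^1_S\otimes\omega^{\cdot-1}_{U/S}\to\omega^{\cdot}_U/(\omega^2_S\wedge\omega_U^{\cdot-2})\to\omega^{\cdot}_{U/S}\to0.$$
It stays exact, because lifts of the $e_j$ split it termwise in each model. By \ref{hartogs} and (1), its connecting map is a connection sending $F^p$ into $\omega_S^1\otimes F^{p-1}$. After tensoring with $\cO_X^{\log}$, the constant sheaf maps to the middle term. So this connection kills $\cH^q_{\bQ}$ and equals $\nabla$. This proves (2).

The fiberwise traces form a map of sheaves, because the strict smooth locus is locally a product over $S$. The isomorphisms $\kappa^{n-q}$ send $F^p$ into $F^{p+n-q}$, as $\kappa\in F^1$. They do so bijectively on each fiber, hence over $S$. The Lefschetz projectors are built from $\kappa$ and the inverses of these isomorphisms, so they respect $F$. Since $F^{n+1}=0$, we get $(F^p,F^{q+1-p})=0$. The other conditions for a PLH are pointwise.
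\end{proof}

\section{Resolution of the log singularities}\label{s:res}

In Sections \ref{s:res}--\ref{s:pf}, $S$ is an fs log point. We identify it with the origin of $B$, with ideal $\fm$. After a translation by the torus, every model is compatible with this identification.

When a model is centered at $x$, we work with germs at $x$. We then write $U\subset V_0\cap V^\flat$ for the complement in $V_0$ of an analytic subset of codimension at least two. Vertical toric divisors $D$ which are Cartier on $V^\flat$ correspond bijectively to sections of $\overline M{}^{\gp}_U$, and effective ones to sections of $\overline M_U$. The line bundle $\cO(-D)|_U$ is given by the inverse image of $D$ in $M_U^{\gp}$. Thus it depends only on the log structure of $U$.

\begin{lem}\label{l:triv}
Let $V$ be centered at $x$, and let $D$ be a toric divisor which is Cartier on $V^\flat$. If $\cO(D)|_U$ is trivial, then $D$ is the divisor of a monomial.
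\end{lem}

\begin{proof}
Fix a generator on $U$. The restriction of $\cO(D)$ to $X_v\cap V^\flat$ extends to a toric reflexive sheaf on the normal variety $X_v$. This sheaf is free at the origin, so it is generated by a monomial $z^{m_v}$. Our generator is $\varepsilon_vz^{m_v}$, with $\varepsilon_v$ a unit at the origin.

If a bounded edge joins $v$ and $w$,, then $z^{m_v-m_w}=\varepsilon_w/\varepsilon_v$ on $X_v\cap X_w$. This monomial is a unit at the fixed point, so $m_v=m_w$. The graph of bounded edges is connected. Hence one monomial generates $\cO(D)$ on $V^\flat$, and so on $V$.
\end{proof}

Now let $V$ and $\tilde V$ be models centered at $x$. Suppose that the germs of their special fibers are identified with $(X,x)$, and that their log structures over $S$ are identified on some $U$. Tildes denote the data of $\tilde V$. For $m\in Q^{\gp}$, write $\dv z^m=D_m+\sum h_i(m)H_i$ with $D_m$ vertical. Through $\overline M{}^{\gp}_U$, we also regard $D_m$ as a divisor on $\tilde V$.

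\begin{lem}\label{l:compare}
After renumbering the $\tilde H_i$, there are isomorphisms $\theta_i\colon\cO(H_i)|_U\to\cO(\tilde H_i)|_U$, a homomorphism $a\colon Q^{\gp}\to\tilde Q^{\gp}$ fixing $P$, and a homomorphism $m\mapsto u_m$ from $Q^{\gp}/P^{\gp}$ to $\cO_{X,x}^\times$, with the following properties. We have
\begin{equation}\label{eq:div}
\dv z^{a(m)}=D_m+\sum h_i(m)\tilde H_i.
\end{equation}
The isomorphism $\cO(-\dv z^m)|_U\to\cO(-\dv z^{a(m)})|_U$ given by the $\theta_i$ and the log structure sends $z^m$ to $u_mz^{a(m)}$.
\end{lem}

\begin{proof}
By \eqref{eq:W}, the module $W^1_{X/S,x}$ has two decompositions, with summands $\cO(-H_i)|_X$ and $\cO(-\tilde H_i)|_X$. Each summand is invertible on $U$ and Cohen--Macaulay, so its endomorphism ring is the local ring $\cO_{X,x}$. The Krull--Schmidt theorem gives the $\theta_i$.

The right side of \eqref{eq:div} now defines a trivial line bundle on $U$. Lemma \ref{l:triv} gives $a(m)$, which is unique because $\tilde Q$ is sharp. The two generators differ by a unit on $U$, which extends to a unit $u_m$ on $X$. Uniqueness gives multiplicativity and the assertions about $P$.
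\end{proof}

If $m\in Q$ is killed by all $h_i$, the lemma says that $z^m=u_mz^{a(m)}$ in $M_U$. The log structure of $V_0$ injects into $j_*M_U$, since a monomial killed by all $h_i$ is determined by its restrictions to the vertices. Its image is therefore independent of the model, as claimed in \ref{examples} (3).

The section $\theta_i(1)$ need not extend to $\tilde V$. We remedy this by a small modification.

\begin{para}
Put $V^c=\Proj_V\bigoplus_e\cO(-eH)$. Its cones are
$$\sigma_\ell=(\sigma_Q\cap\ell^\perp)+\sum_{h_i(\ell)=1}\bR_{\ge0}h_i,$$
where $\ell\ge0$ on $\sigma_Q$ and $h_i(\ell)\ge1$ whenever $h_i\ne0$. The first summand is a face of $\sigma_Q$ without horizontal rays.

By the criterion in \ref{toric}, the special fiber $V_0^c$ is covered by models on which $H$ is $\bQ$-Cartier. There are no new vertices or bounded edges, and $V^c\to V$ is an isomorphism over $V^\flat$. So $V_0^c$ is reduced and contains $V_0\cap V^\flat$ as a dense open set. Its new divisors come from unbounded edges, along which the morphism to $B$ is strict and smooth.
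\end{para}

\begin{prop}\label{p:Xc}
The spaces $V_0^c$ glue to a proper morphism $X^c\to X$.
\end{prop}

\begin{proof}
Use the notation of Lemma \ref{l:compare}, and put $s_i=\theta_i(1)$. Consider an edge $\sigma_\ell=v+\bR_{\ge0}\tilde h_j$ of $\tilde V^c$. We claim that the meromorphic function $s_i|_{X_v}$ has order at least $-\delta_{ij}$ along its orbit.

This function is a holomorphic combination of monomials $z^\mu$, where $\mu$ is nonnegative on the rays of $C_v$, except that it may be $-1$ on $\tilde h_i$. The claim is clear if $\tilde h_i=0$. Otherwise $\mu+\ell/\tilde h_i(\ell)$ is nonnegative on $C_v$, which contains $\tilde h_j$. Thus $\tilde h_j(\mu)\ge-1/\tilde h_i(\ell)$. We have $\tilde h_j(\ell)=1$, and $\tilde h_i(\ell)>1$ for $i\ne j$. Since $\tilde h_j(\mu)$ is an integer, the claim follows.

If $H_i=0$, then $\tilde H_i$ is principal and $s_i$ generates $\cO(\tilde H_i)|_X$. In that case the order is exactly $-\delta_{ij}$.

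Let $e$ be large and sufficiently divisible. As $\cO(-H)=W^n_{V/B}$, we may form the images $R_e$ and $\tilde R_e$ of $\cO(-eH)$ and $\cO(-e\tilde H)$ in $j_*(\omega^n_{U/S})^{\otimes e}$. Up to a unit on $X$, a monomial $z^m$ of $\cO(-eH)$ corresponds to the section
$$z^{a(m)}\prod_is_i^{h_i(m)-e}$$
of $\cO(-e\tilde H)|_U$. Negative exponents occur only if $H_i=0$. By \eqref{eq:div} and the claim, the order of this section along the edge above is at least $h_j(m)-(h_j(m)-e)=e$.

The section therefore extends to a section of the line bundle $\cO(-e\tilde H)$ on the Cohen--Macaulay space $\tilde V_0^c$. By relative Serre vanishing, it lies in $\tilde R_e$. By symmetry, $R_e=\tilde R_e$. Taking $\Proj$ identifies $V_0^c$ and $\tilde V_0^c$ over $X$. These identifications satisfy the cocycle condition because $U$ is dense.
\end{proof}

The log structures given by two models on $X^c$ are identified outside codimension two, because the new divisors are generically in the strict locus. So the setting of Lemma \ref{l:compare} applies at each point of $X^c$. In that setting, a {\it lift} is a $B$-isomorphism $\varphi\colon(\tilde V,x)\to(V,x)$ inducing the given identifications of the special fibers and of the log structures on $U$.

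\begin{prop}\label{p:lift}
Assume that $H$ and $\tilde H$ are $\bQ$-Cartier.

$(1)$ A lift exists.

$(2)$ After renumbering, every lift has the form
\begin{equation}\label{eq:lift}
\varphi^*z^m=u_mz^{a(m)}\prod_is_i^{h_i(m)}.
\end{equation}
Here $u_m$ is a unit on $\tilde V$, the map $a$ satisfies \eqref{eq:div}, and multiplication by $s_i$ is an isomorphism $\varphi^*\cO(H_i)\to\cO(\tilde H_i)$.

$(3)$ If $\tilde V=V$ and the identifications are the identity, we may take $a=\mathrm{id}$, $u_m\in1+\fm\cO$ and $s_i\in1+\fm\cO(H_i)$.
\end{prop}

\begin{proof}
(1) By Lemma \ref{l:CM}, the section $\theta_i(1)$ extends to the special fiber, and hence to a section $s_i$ of $\cO(\tilde H_i)$ on $\tilde V$. Extend the homomorphism $m\mapsto u_m$, using that $Q^{\gp}/P^{\gp}$ is free.

The right side of \eqref{eq:lift} is multiplicative in $m$. For $m\in Q$ it is holomorphic, by \eqref{eq:div}. It defines a $B$-morphism which induces the given identifications, by Lemma \ref{l:compare}. By flatness over $B$, it is an isomorphism of germs.

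(2) The map $\varphi$ preserves the vertical divisors, and hence $W^1$. The Krull--Schmidt theorem over $\cO_{\tilde V,x}$ gives the $s_i$. The divisor of $\varphi^*z^m\prod s_i^{-h_i(m)}$ is the toric divisor \eqref{eq:div}. So this function is a unit times a monomial.

(3) By (2), $\varphi^*\cO(H_i)\cong\cO(H_j)$ for some $j$. Restricting to $U$ and using Lemma \ref{l:triv}, we may take $j=i$. On the special fiber, the isomorphism is multiplication by a unit, which we normalize to be $1$. This gives the assertion on $s_i$. The other two follow because $\varphi$ is the identity on $M_U$.
\end{proof}

\begin{para}\label{core}
We now resolve a model $V$ with $H$ $\bQ$-Cartier. Let $\sigma^{(i)}$ be the cone spanned by the rays of $\sigma_Q$ other than $h_i$. Put
$$K=\sigma_Q\cap\bigcap_i\sigma^{(i)}.$$
This cone contains the vertical rays, and $K\cap C=0$ because $C$ is simplicial.

Let $\xi,\xi'\in K$ satisfy $\xi'-\xi=\sum c_jh_j$. Writing $c^\pm=\max(\pm c,0)$, we have
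\begin{equation}\label{eq:max}
\xi+\sum c_j^+h_j=\xi'+\sum c_j^-h_j\in K.
\end{equation}
Indeed, for each $i$, one of the two sums does not involve $h_i$.

Let $\cJ_e\subset\cO(eH)$ be generated by those of its monomials which are nonnegative on $K$. Put $V'=\Proj_V\bigoplus_e\cJ_e$. Its cones are the $K'+C_J$, where $\mu\ge0$ on $K$, all $h_i(\mu)\ge-1$, and
$$K'=K\cap\mu^\perp,\qquad J=\{j\mid h_j(\mu)=-1\},\qquad C_J=\sum_{j\in J}\bR_{\ge0}h_j.$$
The spans of $K'$ and $C_J$ are independent. For if $\xi,\xi'\in K'$ and $\xi'-\xi=\sum_Jc_jh_j$, then evaluating $\mu$ on \eqref{eq:max} gives $c_j^+=c_j^-=0$.

Choose a saturated sublattice $N_1$ of $\Hom(Q^{\gp},\bZ)$ whose span contains $K'$ and is complementary to that of $C_J$. The lattice $N_1\oplus\bigoplus_J\bZ h_j$ presents the corresponding affine piece of $V'$ as $Y/G$, where
$$Y=V_{Q'}\times\bC^J.$$
Here $G$ is a finite subgroup of the torus, acting over $B$ and freely in codimension one. The map $P\to Q'$ is injective. It is vertical, since $K'\cap C=0$. Thus $Y\to B$ is log smooth. We call $Y$ an {\it orbifold chart}, and denote the coordinates of $\bC^J$ by $w_j$.

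The construction commutes with passing to faces of $\sigma_Q$ and with centering a model. It does not change $V^\flat$ or the part of $V$ over the torus of $B$. For $xy=tu$, it is the blow-up of the origin.
\end{para}

\begin{prop}\label{p:chart}
$(1)$ A lift $\varphi$ induces an isomorphism $\tilde V'\to V'$ over the germs at $x$. Near each point over $x$, it is covered by a $B$-isomorphism of germs of orbifold charts.

$(2)$ In the situation of Proposition $\ref{p:lift}\ (3)$, it is covered in each orbifold chart by a $G$-equivariant automorphism which multiplies the monomials of $Q'$ by elements of $1+\fm\cO_Y$ and changes the $w_j$ by elements of $\fm\cO_Y$.
\end{prop}

\begin{proof}
(1) By \eqref{eq:div}, the map $a$ sends the dual cone of $\sigma^{(i)}$ into that of $\tilde\sigma^{(i)}$. Hence it sends the dual of $K$ into the dual of $\tilde K$. For a monomial $z^m$ of $\cJ_e$, we have
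$$\Bigl(\prod_is_i\Bigr)^e\varphi^*z^m=u_mz^{a(m)}\prod_is_i^{h_i(m)+e}.$$
All exponents here are nonnegative, and all monomials of $\cO(\tilde H_i)$ are nonnegative on $\tilde K$. So this section lies in $\tilde\cJ_e$. The same argument applies to $\varphi^{-1}$, and we get an isomorphism of graded algebras.

An abelian cover of a normal germ which is unramified in codimension one is determined by the classes of its eigensheaves in the local class group. For the cover $Y\to V'$ at a point, these classes form the subgroup generated by the horizontal divisors. Indeed, the characters of the stabilizer are generated by those of the $w_j$, because $N_1$ is saturated. Formula \eqref{eq:W} also holds on $V'$. Thus this subgroup is generated by the indecomposable summands of $W^1_{V'/B}$, and every $B$-isomorphism preserves it.

(2) The monomials of $\cO(H_i)$ are nonnegative on $K'$. So on $Y$ we have $s_i\in1+\fm\cO_Y$ for $i\notin J$, and $w_is_i\in w_i+\fm\cO_Y$ for $i\in J$. Apply \eqref{eq:lift} to the monomials of $Y$. The exponents of the $s_i$ with $i\in J$ are still integers. For the other factors, take the roots which are congruent to $1$. This gives the required automorphism.
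\end{proof}

\begin{para}\label{Zprime}
For a model $V$ of $X$, we now write $V'$ for the result of applying \ref{core} to the affine pieces of $V^c$. It is a projective toric modification of $V$, trivial over the torus of $B$. A {\it transition} is a germ of an isomorphism of orbifold charts which covers a lift at a point of $X^c$. Transitions are closed under composition and inversion.

Let $t\in S^{\log}$ be the point where all elements of $P$ have argument zero, and put $Z=X_t^{\log}$. By Propositions \ref{p:lift} and \ref{p:chart}, lifts identify the spaces $(V')_t^{\log}$ of different models, and the identification does not depend on the lift. These spaces glue to a compact Hausdorff space $Z'$, proper over $X^c$, which is locally $Y_t^{\log}/G$.

The log morphisms $V_0^c\to X$ commute with lifts. This is true on $U$, and the log structure of $V_0^c$ injects into $j_*M_U$. We obtain a map $Z'\to Z$. It is an isomorphism over the open orbits of the components of $V_0$.
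\end{para}

\section{Approximate smoothings}\label{s:app}

\begin{para}
A {\it test sequence} consists of numbers $\la_\nu\to\infty$ and points $y_\nu\in\sigma_P$ such that $y_\nu/\la_\nu$ stays in a compact subset of the interior of $\sigma_P$. We fix one. Statements concern large $\nu$, and we often write $\la$ for $\la_\nu$.

Define $b_\nu\in B$ by $z^m(b_\nu)=e^{-2\pi y_\nu(m)}$. Then $b_\nu\to t$ in $B^{\log}$. Let $Y$ be an orbifold chart. By verticality, its fiber $Y_\nu$ over $b_\nu$ is a torsor under
$$T=\Hom(Q'^{\gp}/P^{\gp},\bC^\times)\times\bC^J.$$
So $Y_\nu$ has {\it flat coordinates}, namely logarithms of monomials and the $w_j$. It also has a flat metric, given by a fixed invariant metric on $T$. On bounded subsets of $Y$, we have $\log|z^m|=O(\la)$ on $Y_\nu$ for $m\in Q'^{\gp}$. This is because each element of $Q'$ divides an element of $P$.

Regard $\hat Y=Y_t^{\log}\sqcup\bigsqcup_\nu Y_\nu$ as a subspace of $Y^{\log}\times(\bN\cup\{\infty\})$. Consider germs, at points of $Y_t^{\log}$, of sequences of smooth forms on the $Y_\nu$. Such a germ is {\it moderate} if, on some neighborhood, each derivative of its coefficients in flat coordinates is $O(\la^C)$ for some $C$. It is {\it negligible} if each is $O(e^{-c\la})$ for some $c>0$. The constants may depend on the derivative.

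The space $Y^{\log}$ embeds in a manifold $\bC^N\times(S^1)^r$ on which $T$ acts smoothly. Smooth functions on this manifold are moderate. They provide partitions of unity, so the sheaves of moderate and of negligible forms are soft.

A {\it small map} is a germ $z\mapsto\exp(v(z))z$, where $v$ is negligible with values in $\mathrm{Lie}\,T$. We extend it by the identity on $Y_t^{\log}$.
\end{para}

\begin{lem}\label{l:small}
Small maps form a group of germs of homeomorphisms, which are diffeomorphisms on the $Y_\nu$. They preserve moderate and negligible forms and act trivially on the quotient. Transitions preserve moderate forms, negligible forms and small maps. A transition from an orbifold chart to itself is small up to an element of $G$.
\end{lem}

\begin{proof}
The action of $T$ on $\hat Y$ is continuous. So each neighborhood of a point of $Y_t^{\log}$ contains a smaller one, together with the flat balls of a fixed radius around its points in the $Y_\nu$. The first two assertions follow from the inverse function theorem, the chain rule and the mean value theorem on these balls.

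The differentials of the flat coordinates form a basis of $\omega^1_{Y/B}$. Hence a transition and its inverse have bounded derivatives of every positive order in flat coordinates. This gives the third assertion. The last is Proposition \ref{p:chart} (2), since $\fm\cO_Y$ is negligible.
\end{proof}

\begin{para}\label{A}
The $G$-invariant moderate forms modulo negligible forms therefore glue to a soft sheaf $\cA^{\cdot}=\bigoplus\cA^{p,q}$ of differential graded algebras on $Z'$. It has a real structure, and $d=\partial+\bar\partial$. Omitting inverse images, we have a map of filtered differential graded algebras
\begin{equation}\label{eq:rho}
W^{\cdot,\log}\to\cA^{\cdot}.
\end{equation}
To define it, extend a section to a model $V$ and pull it back to $Y$, taking actual branches of the logarithms. By \eqref{eq:W}, the result has no poles along $w_j=0$, so it is moderate.

Take two extensions, possibly to different models. By Lemma \ref{l:CM} and \ref{Zprime}, they differ on $V^c$, after identification by a lift, by a section of $\fm\cO^{\log}\otimes W^p_{V^c/B}$. This is negligible, so \eqref{eq:rho} is well defined. It sends $\log z^m$, for $m\in P$, to the sequence $-2\pi y_\nu(m)$.

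Smooth functions on $X$ map to $\cA^0$ in the same way. Indeed, suppose that a smooth function on the ambient space of $Y$ vanishes on the special fiber. Then so do its derivatives along $T$. By the \L ojasiewicz inequality, points of $Y_\nu$ are locally within distance $e^{-c\la}$ of the special fiber. So the function is negligible.
\end{para}

\begin{prop}\label{p:glue}
There is a compact Hausdorff space $Z'\sqcup\bigsqcup_\nu X_\nu$ over $\bN\cup\{\infty\}$ with an atlas of open subsets of the spaces $\hat Y/G$, extending that of $Z'$. Its coordinate changes are induced locally by composites of transitions and equivariant small maps. The $X_\nu$ are closed oriented orbifolds.
\end{prop}

\begin{proof}
A {\it thickening} of a compact set $K_1\subset Z'$ will mean a Hausdorff space with such an atlas, whose fiber at $\infty$ is an open neighborhood of $K_1$. By Lemma \ref{l:small}, the allowed coordinate changes are closed under composition and inversion. Small compact sets have thickenings. It suffices to combine thickenings $T_1$ and $T_2$ of $K_1$ and $K_2$.

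Consider the sheaf on $K_1\cap K_2$ of germs of isomorphisms from $T_1$ to $T_2$ compatible with the atlases. Transitions give local sections. So this sheaf of sets is locally isomorphic to that of equivariant small maps, that is, of invariant negligible vector fields. The latter sheaf is soft. Softness is a local property on a compact Hausdorff space (\cite[II.3.4.1]{Go}), so our sheaf is soft and has a global section. It is represented by an isomorphism $\psi$ between neighborhoods of $K_1\cap K_2$.

Choose an open neighborhood $O$ of $K_1\cap K_2$ which is relatively compact in the domain of $\psi$. Write $\partial O=C_1\cup C_2$ with $C_i$ compact, $C_1\cap K_1=\emptyset$ and $\psi(C_2)\cap K_2=\emptyset$. Remove $C_1$ from $T_1$ and $\psi(C_2)$ from $T_2$. The graph of $\psi|_O$ then becomes closed. Shrink further, so that the two fibers at $\infty$ meet in $Z'$ only inside $O$. Gluing along $\psi|_O$ gives a thickening of $K_1\cup K_2$.

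Finally, take a relatively compact open neighborhood of $Z'$ in a thickening of $Z'$. Its boundary meets only finitely many levels $\nu$. Its part $X_\nu$ in each later level is both open and compact.
\end{proof}

By softness, $A=\Gamma(Z',\cA)$ is the space of moderate sequences of forms on the $X_\nu$ modulo negligible sequences. The same holds for other tensors. We call a real section of $\cA^{1,1}$ {\it positive} if it is locally at least $\la^{-C}$ times the flat K\"ahler form, for some $C$.

\begin{prop}\label{p:Omega}
The image of $\kappa$ in $\coh^2(A)$ is represented by a closed positive form $\Omega\in A^{1,1}$.
\end{prop}

\begin{proof}
The maps $g\mapsto\mathrm{Re}\,g$, $\phi\mapsto d^c\phi$ and $\phi\mapsto dd^c\phi$ define a morphism from the resolution \eqref{eq:K} to $\cA^{\cdot}$. So $\kappa$ is represented by the semipositive form $\omega$ which is locally $dd^c\phi$, for the K\"ahler potentials $\phi$.

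We use the following patching argument twice. Let $\eta$ be a semipositive $(1,1)$-form. Let $\chi$ be a bounded real function with $d\chi\wedge d^c\chi\le C\eta$ and $\pm dd^c(\chi^2)\le C\eta$. Let $\psi$ be real and moderate near the support of $\chi$, with $dd^c\psi$ positive. Then $d\psi\wedge d^c\psi\le\la^Cdd^c\psi$, and the Cauchy--Schwarz inequality gives
$$dd^c(\chi^2\psi)\ge\tfrac12\chi^2dd^c\psi-\la^{C'}\eta.$$
For finitely many such pairs and large $N$, the form $\eta+\la^{-N}dd^c\sum\chi_\alpha^2\psi_\alpha$ is therefore positive wherever $\sum\chi_\alpha^2$ is bounded away from zero.

First let $V$ be a model of $X$. Choose a toric Cartier divisor on $V'$ which is very ample over $V$. Since $C$ is a cone of $V'$, we may take it to be vertical. Let $f_0,\dots,f_r$ be monomial sections embedding $V'$ in $V\times\mathbf P^r$. Put
$$\psi_0=\log\sum|f_a|^2+\sum|z^m|^2,$$
where $m$ runs over generators of $Q$. On an orbifold chart, $\psi_0$ is a smooth function plus $2\log|z^{m'}|$ with $m'\in Q'^{\gp}$. So it is moderate, and $dd^c\psi_0$ comes from a K\"ahler metric on $V'$.

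Apply the patching argument to $\eta=dd^c\psi_0$. Use smooth cut-off functions on $V'$, and the $G$-invariant potentials $\sum(\log|z^{m_i}|)^2+\sum|w_j|^2$ of flat metrics on the orbifold charts. Over any compact part of $X$ in this model, we obtain a moderate function with positive $dd^c$.

Now apply the argument to $\eta=\omega$, with these functions and with smooth cut-off functions on $X$. This gives $\Omega$.
\end{proof}

Represent the metric of $\Omega$ by Riemannian metrics on the $X_\nu$. For $\alpha,\beta\in A$, the $L^2$-norm $\|\alpha\|$ and the integral $\int\alpha\wedge\beta$ are sequences, defined up to exponentially small terms. For sequences of numbers, $a\approx0$ means $a=O(\la^{-N})$ for all $N$. For forms, $\alpha\approx0$ means $\|\alpha\|\approx0$.

\begin{prop}\label{p:heat}
There is a real operator $E\colon A\to A$, linear over polynomially bounded sequences, with the following properties.

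$(1)$ It commutes with $d$, with the bigrading, and with multiplication by $\Omega$.

$(2)$ $Ed\alpha\approx0$ for all $\alpha$.

$(3)$ We have $\int E\alpha\wedge E\beta\approx\int\alpha\wedge\beta$ if $\alpha,\beta$ are $d$-closed. The same holds if they are $\bar\partial$-closed of complementary types.
\end{prop}

\begin{proof}
Let $\Delta$ be the Hodge Laplacian of $X_\nu$. Let $\|\cdot\|_k$ be Sobolev norms defined by a finite flat atlas. The volumes, the metrics, their inverses and their derivatives are polynomially bounded. The Weitzenb\"ock formula therefore gives
$$\|\alpha\|_1^2\le\la^C\bigl((\Delta\alpha,\alpha)+\|\alpha\|^2\bigr).$$
Applying this to cut-off derivatives of $\alpha$, we get $\|\alpha\|_{k+1}\le\la^{C_k}(\|\Delta\alpha\|_k+\|\alpha\|_k)$. Combine this with the Sobolev inequality on flat balls of fixed radius. We find that $\alpha$ is moderate if and only if every $\|\Delta^j\alpha\|$ is polynomially bounded. It is negligible if and only if every $\|\Delta^j\alpha\|$ is exponentially small.

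Hence $E_s=e^{-s\Delta}$ acts on $A$, for every sequence $s$ with $0\le s_\nu\le\exp\sqrt{\la_\nu}$. Let $E$ be the operator for $s=\exp\sqrt\la$.

In an orbifold chart, $\Omega$ is represented by Hermitian forms on $Y_\nu$ with $d\Omega$ negligible. The K\"ahler identities for a Hermitian metric hold up to torsion terms linear in $d\Omega$ (\cite[VI.6.8]{Dm}). So they hold exactly on $\cA$. Thus, on $A$, the operator $\Delta$ equals $2(\bar\partial\bar\partial^*+\bar\partial^*\bar\partial)$ and commutes with the operators in (1).

Let $D$ be a differential operator with moderate coefficients which commutes with $\Delta$ on $A$. Then
$$DE_s\alpha-E_sD\alpha=\int_0^sE_{s-r}[\Delta,D]E_r\alpha\,dr.$$
For each $j$, the number $\|\Delta^j[\Delta,D]E_r\alpha\|$ is exponentially small, uniformly in $r$. To see the uniformity, choose for each $\nu$ a value $r_\nu$ where it is maximal. The length of the interval is subexponential, so the integral is negligible. This proves (1), for every $E_s$.

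The spectral theorem gives $\|dE\alpha\|^2\le(\Delta E\alpha,E\alpha)\le e^{-\sqrt\la}\|\alpha\|^2$. This proves (2).

For (3), we have
$$\frac d{ds}\int E_s\alpha\wedge E_s\beta=-\int\Delta E_s\alpha\wedge E_s\beta-\int E_s\alpha\wedge\Delta E_s\beta.$$
If $\alpha,\beta$ are closed in $A$, then $E_s\alpha,E_s\beta$ are closed and their Laplacians are exact. By Stokes' theorem, the right side is exponentially small. It is so uniformly in $s$, as before, and we integrate over $s$. The argument for $\bar\partial$ is the same.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:pf}

By Proposition \ref{p:red}, it is enough to treat a log point. We may assume that $X$ is connected. Write $W^p=W^p_{X/S}$, and fix a test sequence. The maps on cohomology induced by \eqref{eq:rho} and by $\bR\to\cA^{\cdot}$ are multiplicative. We denote them all by $\rho$.

\begin{para}\label{dual}
We begin with duality. The space $X$ is reduced and Cohen--Macaulay. Outside codimension two it is smooth or has double normal crossings, and there $W^n$ is the dualizing sheaf. By Lemma \ref{l:CM} and \ref{hartogs}, it is the dualizing sheaf everywhere, and $R\mathcal Hom(W^p,W^n)=W^{n-p}$. Serre duality \cite{RR} gives perfect pairings
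\begin{equation}\label{eq:serre}
\coh^q(X,W^p)\times\coh^{n-q}(X,W^{n-p})\to\coh^n(X,W^n)\cong\bC.
\end{equation}

Let $\eta$ be an $(n,n)$-form with compact support in a small ball of the strict smooth locus. Over this ball, the space of Proposition \ref{p:glue} has a product chart, and the Dolbeault complex maps to $\cA$. So $\rho$ sends the class of $\eta$ to the class of the constant sequence $\eta$.

Consequently the class of $\eta$ generates $\coh^n(X,W^n)$ if $\int\eta\ne0$. The map $\tr=\int\circ\rho$ takes constant values and is an isomorphism onto $\bC$. The same argument applies to $\coh^{2n}(Z,\bQ)$, which has dimension at most one by Proposition \ref{p:comp}. This gives the trace in (3).
\end{para}

\begin{para}
We prove the degeneration. By Proposition \ref{p:heat} (1) and (2), the composite $E\rho$ is a filtered morphism from $R\Gamma(X,W^{\cdot})$ to the complex $A/{\approx}$ with zero differential.

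It is injective on $E_1$-terms. Indeed, given $0\ne u\in\coh^q(X,W^p)$, choose $v$ with $\tr(uv)=1$ by \eqref{eq:serre}. Proposition \ref{p:heat} (3) gives $\int E\rho(u)\wedge E\rho(v)\approx1$. Since $\|E\rho(v)\|$ is polynomially bounded, $E\rho(u)\not\approx0$.

A spectral sequence which injects at $E_1$ into one with zero differentials degenerates at $E_1$. By Proposition \ref{p:red}, parts (1) and (2) follow. By \eqref{eq:serre}, the cup product on de Rham cohomology is now perfect, and the annihilator of $F^p$ is $F^{n+1-p}$.
\end{para}

\begin{para}
Put $\coh^q=\coh^q(Z,\bC)$. For $\zeta\in\Hom(P,\bC)$, specialize the comparison isomorphism by $\log z^m\mapsto2\pi i\zeta(m)$. By (2), this gives filtrations
$$F(\zeta)=\exp(N(\zeta))F(0)$$
on $\coh^q$. Here $N$ is linear and defined over $\bQ$. Its values are commuting nilpotent operators which send $F^p(0)$ into $F^{p-1}(0)$. Put $F_\nu=F(iy_\nu)$.

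Choose closed representatives of $\rho(u)$, for $u\in\coh^q$, by a linear map defined over $\bR$. Let $\iota(u)$ be the result of applying $E$. Extend $\iota$ linearly to polynomially bounded sequences $u=(u_\nu)$. Proposition \ref{p:heat} gives
\begin{equation}\label{eq:iota}
\iota(\kappa u)\approx\Omega\wedge\iota(u),\qquad\int\iota(u)\wedge\iota(v)\approx\tr(uv).
\end{equation}
The cup product is perfect. So for unit vectors $u_\nu$, with respect to a fixed norm, we get
\begin{equation}\label{eq:lower}
\|\iota(u)\|\ge\la^{-C}.
\end{equation}

Suppose that $u_\nu\in F_\nu^p$. The specialized comparison isomorphism and its inverse are polynomial in $y_\nu$. Hence $u$ corresponds to a polynomially bounded sequence in $F^p\coh^q(X,W^{\cdot})$. The two sequences have the same image in $\coh^q(A)$, because both maps factor through \eqref{eq:rho}. It follows that the components of $\iota(u)$ of type $(a,b)$ with $a<p$ are $\approx0$.
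\end{para}

\begin{para}\label{HR}
We show that $F_\nu$ is a polarized Hodge structure for large $\nu$. A subsequence of a test sequence is again one, so we may pass to subsequences when arguing by contradiction.

Suppose that $F_\nu^p\cap\overline{F_\nu^{q+1-p}}$ contains unit vectors $u_\nu$. Then every component of $\iota(u)$ is $\approx0$, contrary to \eqref{eq:lower}. So this intersection is zero, and
$$\dim F^p\coh^q+\dim F^{q+1-p}\coh^q\le\dim\coh^q.$$
The same inequalities for $\coh^{2n-q}$ give the reverse inequality, by duality. Thus $F_\nu$ is a Hodge structure of weight $q$.

Let $q\le n$. If $\kappa^{n-q}u=0$, then $\Omega^{n-q}\wedge\iota(u)\approx0$. The pointwise Lefschetz isomorphism gives $\iota(u)\approx0$, and so $u=0$. Since $\dim\coh^q=\dim\coh^{2n-q}$, this proves (3). The class $\kappa$ is real, monodromy invariant and in $F^1$. Hence the Lefschetz decomposition is one of Hodge structures.

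Finally, let $u_\nu$ be primitive unit vectors of type $(a,b)$ for $F_\nu$, with $a+b=q\le n$. Up to $\approx$, the form $\iota(u)$ has type $(a,b)$ and is killed by $\Omega^{n-q+1}$. The pointwise Lefschetz decomposition and Hodge--Riemann identity, together with \eqref{eq:iota}, give
$$i^{a-b}(-1)^{q(q-1)/2}\tr(u\bar u\kappa^{n-q})\approx(n-q)!\,\|\iota(u)\|^2.$$
By \eqref{eq:lower}, the left side is positive for large $\nu$. So $(\cdot,\cdot)$ polarizes $F_\nu$.
\end{para}

\begin{para}
It remains to pass from test sequences to the whole cone. We use the following theorem of Schmid, Cattani and Kaplan (\cite[Theorem 2.3]{CK}, \cite[(4.66)]{CKS}). Let $N_1,\dots,N_r$ be commuting real nilpotent infinitesimal isometries, and let $F$ be a self-dual filtration with $N_jF^p\subset F^{p-1}$. They generate a nilpotent orbit of weight $q$ if and only if the following holds. The weight filtration $W(N)$ is the same for all $N=\sum c_jN_j$ with $c_j>0$, and $(W(N)[-q],F)$ is a mixed Hodge structure polarized by each such $N$.

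Our operators $N(\zeta)$ are infinitesimal isometries, since monodromy preserves the cup product, $\kappa$ and $\tr$. Let $a_1,\dots,a_r$ be any real points in the interior of $\sigma_P$. Every sequence $\sum_jc_{j,\nu}a_j$ with all $c_{j,\nu}\to\infty$ is a test sequence, with $\la_\nu=\sum_jc_{j,\nu}$. By \ref{HR}, the $N(a_j)$ and $F(0)$ generate a nilpotent orbit.

Any two interior points of $\sigma_P$ lie in the relative interior of a cone spanned by such $a_j$. So $W(N(a))$ is constant on the interior of $\sigma_P$, and each such $N(a)$ polarizes the resulting mixed Hodge structure.

Now apply the converse implication to generators of $\sigma_P$. It shows that $F(\zeta)$ is a polarized Hodge structure whenever $\mathrm{Im}\,\zeta$ lies sufficiently deep in $\sigma_P$. This is the positivity condition for a PLH. Part (4), and with it Theorem \ref{t:main}, is proved. \qed
\end{para}

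\section{Remarks on the assumptions}\label{s:ex}

Standard examples show that none of the following three assumptions can be omitted. In each, an odd Betti number is odd, which is impossible for a PLH.

\begin{para}
{\it The cone $C$ must be simplicial.} Let $S$ be a point with trivial log structure, and let $X$ be a cubic threefold with one ordinary double point. This singularity is toric, with $C$ the cone over a square. We have $b_3(X)=9$.
\end{para}

\begin{para}
{\it The family must be vertical.} Over the same base, give $\mathbf P^1$ the log structure of $\{0,\infty\}$. Then $b_1(X^{\log})=1$.
\end{para}

\begin{para}
{\it Projectivity of the components cannot replace the K\"ahler class.} Consider the fan in $\bR^3$ whose maximal cones are spanned by $(k,k,1)$, $(k+1,k+1,1)$ and one of $(1,0,0)$, $(0,1,0)$, for $k\in\bZ$. The last coordinate defines a function $z$ on its toric variety. Divide the part $|z|<1$ by the shift $k\mapsto k+3$. We get the well-known semistable degeneration of the Hopf surfaces $(\bC^2\smallsetminus0)/z^{3\bZ}$. Its special fiber is a cycle of three Hirzebruch surfaces, and $\cH^1_{\bQ}$ has rank one.
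\end{para}

In the first two situations one expects log mixed Hodge structures on cohomology, and pure ones on intersection cohomology. These statements are not proved here.

\end{document}
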